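\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}

\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tp}{\tilde{\mathfrak p}}
\newcommand{\cg}{\mathcal G}
\newcommand{\ct}{\mathcal T}
\newcommand{\tct}{\tilde{\mathcal T}}
\newcommand{\tM}{\tilde M}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Normality on the Fefferman space]{An Elementary Proof of Normality\\ for the Fefferman Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary: 32V05, 53B15; secondary: 53C15, 53C18}
\keywords{CR structure, Fefferman space, tractor connection, Cartan connection, Bianchi identity}

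\begin{abstract}
The standard tractor connection of a partially integrable almost CR manifold pulls back to a conformal tractor connection on its Fefferman space. \v Cap and Gover proved that this connection is normal if and only if the almost CR structure is integrable. We give a short proof of their theorem which needs neither harmonic curvature nor explicit curvature formulae. The main point is that, if the curvature annihilates the distinguished null line, then the Bianchi identity reduces the CR normalisation condition to one scalar equation, and this equation also gives conformal normality.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
In \cite{Fefferman}, Fefferman found a canonical conformal structure on a circle bundle over the boundary of a strictly pseudoconvex domain. Intrinsic versions for abstract CR manifolds were given by Burns, Diederich and Shnider \cite{BDS} and by Lee \cite{Lee}. Many applications rest on the relation between the canonical Cartan connections of the two structures. The sharp form of this relation is Theorem 2.5 of \v Cap and Gover \cite{CG}. For any partially integrable almost CR structure, the CR standard tractor bundle and its connection pull back to a conformal standard tractor bundle on the Fefferman space. The connection obtained in this way is normal precisely when the structure is integrable. The purpose of this article is to give an elementary proof of that theorem.

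The difficult part is that integrability implies normality. In \cite{CG} the conformal normalisation condition is split into a complex linear and a conjugate linear part, and these are treated using three facts on the CR Cartan curvature in the integrable case. The torsion vanishes, the two summands in the CR normalisation condition vanish separately, and the values of the curvature preserve a real null line. These facts are taken from the theory of harmonic curvature \cite{CS,chains}, which is based on Kostant's description of second Lie algebra cohomology. As an alternative, \cite{CG} uses the explicit formulae and curvature identities of Gover and Graham \cite{GG}. See \cite[Section 4.5]{book} for a textbook treatment, and \cite{Alt} for the harmonic curvature method in quaternionic contact geometry.

We use none of these facts. We work with local connection forms $\om$ whose curvature $K$ satisfies the single condition $Ke_0=0$, where $e_0$ spans the distinguished null line. For such a form the Bianchi identity behaves as it does in K\"ahler geometry. If $\om$ is trace--free, then it forces the Ricci type contraction of $K$ to vanish, except for one real function $\lambda$. Both normalisation conditions hold when $\lambda=0$. On an integrable structure, the Webster connection gives a form with $Ke_0=0$. One correction removes its trace and a second one removes $\lambda$. By uniqueness, the result is the canonical CR connection. The only result on CR structures that we quote is Tanaka's existence and uniqueness theorem, which is needed to state the theorem in the first place.

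Several of the ideas are classical. Normalising a connection by successive corrections is the method of Chern and Moser \cite{CM}. Lemma \ref{3.2} is due to Webster \cite{Webster}, and we include its proof. The scalar part of the first correction is the one in Lee's formula for the Fefferman metric \cite{Lee}. Direct constructions of the CR tractor connection are given in \cite{GG,Herzlich}, and the strategy of recognising such a connection by uniqueness appears in \cite[Theorem 4.3]{CG}. Proposition \ref{3.1} adapts the standard proof that Calabi--Yau metrics are Ricci flat. Related trace identities, starting from the conformal side, occur in \cite{holonomy}. What we add is the reduction to one scalar equation and a closed formula for the correction which preserves $Ke_0=0$. With these, the individual components of the curvature never have to be computed.

Section \ref{2} recalls the definitions and writes out the two normalisation conditions. The proof is in section \ref{3}.

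\section{The Fefferman space}\label{2}

\subsection{CR manifolds}\label{2.1}
Let $M$ be a smooth manifold of dimension $2n+1\geq 3$ with a non--degenerate partially integrable almost CR structure of hypersurface type. This is a contact distribution $H\subset TM$ with a complex structure, such that the differential of a contact form is of type $(1,1)$ on $H$. As in \cite{CG}, we fix an orientation of $TM/H$ and write $(p,q)$ for the signature of the Levi form. Let $\ep_1,\dots,\ep_n$ be signs, $p$ of them positive. For a positive contact form $\vartheta$ there are, locally, complex one--forms $\theta^1,\dots,\theta^n$ which are complex linear on $H$, annihilate the Reeb field, and satisfy
\begin{equation}\label{levi}
d\vartheta=i\textstyle\sum_a\ep_a\theta^a\wedge\overline{\theta^a}.
\end{equation}
The structure is \emph{integrable} if $H^{0,1}\subset TM\otimes\C$ is involutive. Indices $a,b,c$ run from $1$ to $n$, and all sums are indicated explicitly.

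\subsection{Adapted forms}\label{2.2}
Let $\V=\C^{n+2}$ have basis $e_0,e_1,\dots,e_n,e_\infty$, dual basis $e^0,\dots,e^\infty$, and Hermitian form
$$
\langle x,y\rangle=x^0\overline{y^\infty}+x^\infty\overline{y^0}+\textstyle\sum_a\ep_ax^a\overline{y^a}.
$$
We view vectors as columns and covectors as rows, and write $A^*$ for the adjoint of $A$ with respect to $\langle\ ,\ \rangle$. Since $e^\infty=\langle\ ,e_0\rangle$, a Hermitian or skew Hermitian map $A$ satisfies $Ae_0=0$ if and only if $e^\infty A=0$. The Hermitian maps with values in $\C e_0$ are the real multiples of the trace--free map
$$
E:=e_0e^\infty .
$$

For a $\mathfrak u(\V)$--valued one--form $\om$ on an open subset of $M$, we write $K=d\om+\om\wedge\om$ for its curvature and put
$$
\theta:=e^\infty\om e_0,\qquad \theta^a:=e^a\om e_0,\qquad\theta_a:=e^\infty\om e_a .
$$
Then $\theta$ is imaginary and $\theta_a=-\ep_a\overline{\theta^a}$. We call $\om$ \emph{adapted} if $-i\theta$ is a positive contact form for $H$, the $\theta^a$ restrict to a complex linear coframe of $H$, and $d\theta=\sum_a\theta^a\wedge\theta_a$ on $H$.

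In that case, let $(w,u_a,v^a)$ be the frame of $TM\otimes\C$ dual to $(\theta,\theta^a,\theta_a)$. Then $\bar w=-w$, and the vectors $v^a=-\ep_a\bar u_a$ span $H^{0,1}$. Extending all forms complex multilinearly, we have
\begin{equation}\label{frame}
\begin{gathered}
\om(w)e_0\equiv e_\infty,\qquad\om(u_a)e_0\equiv e_a,\qquad\om(v^a)e_0\equiv0\pmod{e_0},\\
e^\infty\om(v^a)\equiv e^a\pmod{e^\infty}.
\end{gathered}
\end{equation}
For a two--form $F$ we define
$$
\La(F):=\textstyle\sum_aF(u_a,v^a),\qquad\text{so that}\quad\La(d\theta)=n.
$$
If $F$ is $\mathfrak u(\V)$--valued, then $F(\xi,\eta)^*=-F(\bar\xi,\bar\eta)$, so $\La(F)$ is Hermitian. The second contraction of the curvature that we need is the $\V$--valued one--form
$$
\rho(\xi):=\textstyle\sum_aK(\xi,v^a)e_a .
$$

\subsection{The canonical Cartan connection}\label{2.3}
Let $G=SU(\V)$, let $Z$ be its centre, and let $P\subset G$ be the stabiliser of $\C e_0$. Let $\{X_j\}$ be a basis of $\fg/\fp$ and $\{Z_j\}$ the dual basis, with respect to the trace form, of the nilradical of $\fp$. A Cartan connection with curvature function $\kappa$ is \emph{normal} if
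$$
(\partial^*\kappa)(X):=\textstyle\sum_j[Z_j,\kappa(X,X_j)]-\frac12\sum_j\kappa([Z_j,X],X_j)
$$
vanishes for all $X\in\fg$, see \cite[Section 3.1]{book}.

Tanaka's theorem states that there is a regular normal Cartan geometry of type $(G/Z,P/Z)$ which induces the given structure on $M$, and that it is unique up to an isomorphism covering the identity. See \cite{Tanaka}, \cite[4.15]{CS} or \cite[3.1.14, 4.2.4]{book}. Following \cite{CG}, we fix an $(n+2)$nd root $\mathcal E(1,0)$ of the anticanonical bundle. This determines a principal $P$--bundle $\cg\to M$ covering Tanaka's bundle, and we write $\om^\cg$ for the pullback of the Cartan connection to $\cg$. The \emph{CR standard tractor bundle} is $\ct=\cg\times_P\V$, with the line subbundle $\ct^1=\cg\times_P\C e_0$. A \emph{gauge} is the pullback $\om$ of $\om^\cg$ along a local section of $\cg$. In the corresponding trivialisation of $\ct$, the tractor connection is $d+\om$.

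Let us make $\partial^*$ explicit for a $\fg$--valued adapted form $\om$. Modulo $\fp\otimes\C$, the values of $\om$ on $u_a$, $v^a$ and $w$ are $e_ae^0$, $e_\infty e^a$ and $e_\infty e^0$. The dual basis consists of $e_0e^a$, $e_ae^\infty$ and $E$. Among the brackets of an element of the dual basis with one of these three types of element, the only ones outside $\fp\otimes\C$ are $[e_0e^a,e_\infty e^0]=-e_\infty e^a$ and $[e_ae^\infty,e_\infty e^0]=e_ae^0$. Hence
\begin{equation}\label{crnorm}
\begin{split}
(\partial^*K)(\xi)={}&\textstyle\sum_a[e_0e^a,K(\xi,u_a)]+\sum_a[e_ae^\infty,K(\xi,v^a)]\\
&+[E,K(\xi,w)]-\theta(\xi)\La(K).
\end{split}
\end{equation}

Adaptedness is the local form of the condition that a Cartan connection is regular and induces the given structure. So every gauge is adapted and satisfies $\partial^*K=0$. Conversely, a $\fg$--valued adapted form on $U\subset M$ with $\partial^*K=0$ extends equivariantly to a regular normal Cartan connection on $U\times(P/Z)$. By uniqueness, it is the pullback of Tanaka's connection along a section over $U$, and this section lifts locally to $\cg$. We will use Tanaka's theorem in this form:
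\begin{equation}\label{unique}
\text{locally, every $\fg$--valued adapted form with $\partial^*K=0$ is a gauge.}
\end{equation}

\subsection{Standard tractors on the Fefferman space}\label{2.4}
Let $(\ ,\ )$ be the real part of $\langle\ ,\ \rangle$, and let $\perp$ refer to this inner product. Let $\tilde P$ be the stabiliser of $\R e_0$ in the identity component of its orthogonal group. The \emph{Fefferman space} is the bundle
$$
\pi:\tM:=\cg/(G\cap\tilde P)\to M
$$
of real lines in $\ct^1$. The form $\om^\cg$ identifies $T\tM$ with the bundle associated to $\fg/(\fg\cap\tp)$. Since $G$ is transitive on nonzero null vectors, $A\mapsto Ae_0$ induces an isomorphism
\begin{equation}\label{iso}
\fg/(\fg\cap\tp)\to e_0^\perp/\R e_0 .
\end{equation}
The \emph{natural conformal structure} on $\tM$, of signature $(2p+1,2q+1)$, is obtained by transporting $(\ ,\ )$ along \eqref{iso}. The bundle $\tct:=\cg\times_{G\cap\tilde P}\V$ carries the metric $\tilde h$ induced by $(\ ,\ )$ and the null line subbundle $\tct^1$ induced by $\R e_0$.

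Let $\nabla$ be a connection on $\tct$ which preserves $\tilde h$, and let $X$ be a local non--vanishing section of $\tct^1$. Then $\nabla$ is a \emph{tractor connection} if $\xi\mapsto\nabla_\xi X$ induces an isomorphism $T\tM\to X^\perp/\R X$. The data form a \emph{standard tractor bundle} for the conformal structure if, in addition, the metric $g_X:=\tilde h(\nabla X,\nabla X)$ lies in the conformal class, compare with \cite[2.2]{confamb}. Neither condition depends on the choice of $X$.

To state normality, let $\{\xi_j\}$ be a basis of a tangent space of $\tM$, and choose $y^j\in X^\perp$ with $\tilde h(y^j,\nabla_{\xi_k}X)=\delta^j_k$. Write $x\wedge y$ for the skew symmetric map $z\mapsto\tilde h(y,z)x-\tilde h(x,z)y$. Up to a constant factor, the maps $X\wedge y^j$ form the basis of the nilradical which is dual to $\{\xi_j\}$ under the trace form. So a tractor connection with curvature $\tilde K$ is \emph{normal} if $\sum_j[\tilde K(\xi,\xi_j),X\wedge y^j]=0$ for all $\xi$. Expanding the bracket, this reads
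\begin{equation}\label{confnorm}
\textstyle\sum_j\big(\tilde K(\xi,\xi_j)X\big)\wedge y^j+X\wedge\sum_j\tilde K(\xi,\xi_j)y^j=0 .
\end{equation}

\section{Normality}\label{3}

\subsection{Consequences of the Bianchi identity}\label{3.1}
We first show that $Ke_0=0$ implies almost all of the normalisation condition.

\begin{prop*}
Let $\om$ be an adapted form with $Ke_0=0$.

\noindent
(1) $K(v^a,v^b)=0$ for all $a,b$.

\noindent
(2) If $\tr\om=0$, then there is a real function $\lambda$ such that
$$
\La(K)=\lambda E,\qquad\rho=\lambda\theta\,e_0,\qquad\partial^*K=-3\lambda\theta\,E .
$$
\end{prop*}
\begin{proof}
Since $Ke_0=0$ and $e^\infty K=0$, the Bianchi identity $dK=K\wedge\om-\om\wedge K$ gives
\begin{equation}\label{bianchi}
K\wedge\om e_0=0,\qquad e^\infty\om\wedge K=0 .
\end{equation}
We evaluate these three--forms using \eqref{frame}.

\noindent
(1) On $(v^a,v^b,u_c)$ and $(v^a,v^b,w)$, the first identity says that $K(v^a,v^b)$ annihilates $e_c$ and $e_\infty$. It also annihilates $e_0$, so it vanishes.

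\noindent
(2) Evaluating the first identity on $(\xi,u_a,v^a)$ and summing over $a$, we get
\begin{equation}\label{ric}
\rho(\xi)=\La(K)\,\om(\xi)e_0 .
\end{equation}
By (1), the second identity on $(\xi,v^a,v^b)$ reads $e^aK(\xi,v^b)=e^bK(\xi,v^a)$. We apply this to $e_b$ and sum over $b$. The two remaining diagonal entries of $K$ are zero, so
$$
e^a\rho(\xi)=\tr K(\xi,v^a)=d(\tr\om)(\xi,v^a)=0 .
$$
The vectors $\om(\xi)e_0$ and $e_0$ span $\V$, and $\La(K)e_0=0$. Thus \eqref{ric} gives $e^a\La(K)=0$ for all $a$. Since also $e^\infty\La(K)=0$, the Hermitian map $\La(K)$ has values in $\C e_0$. Hence $\La(K)=\lambda E$ with $\lambda$ real, and \eqref{ric} becomes $\rho=\lambda\theta e_0$.

Finally, take $\xi$ real in \eqref{crnorm}. The second sum equals $-\rho(\xi)e^\infty=-\lambda\theta(\xi)E$. The first sum equals $\sum_ae_0e^aK(\xi,u_a)$. This is the adjoint of $\rho(\xi)e^\infty$, so it is $-\lambda\theta(\xi)E$, too. The bracket with $E$ vanishes, and the last term is once more $-\lambda\theta(\xi)E$.
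\end{proof}

\subsection{The Webster connection}\label{3.2}
This is the only step which uses integrability directly.

\begin{lem*}
If $M$ is integrable, then near each point there is an adapted form $\om_0$ whose curvature satisfies $K_0e_0=0$.
\end{lem*}
\begin{proof}
Take $\vartheta$ and $\theta^a$ as in \eqref{levi}, and put $\theta=i\vartheta$ and $\theta_a=-\ep_a\overline{\theta^a}$. Then $d\theta=\sum_a\theta^a\wedge\theta_a$. By integrability, $d\theta^a$ has no terms $\theta_b\wedge\theta_c$, so we can write
\begin{equation}\label{str}
d\theta^a=-\textstyle\sum_b\beta^a_b\wedge\theta^b-\sigma^a\wedge\theta,
\end{equation}
with $\sigma^a$ in the span of the $\theta_b$. Put $\sigma_a=-\ep_a\overline{\sigma^a}$ and $\gamma=\beta+\beta^*$, where $(\beta^*)^a_b=\ep_a\ep_b\overline{\beta^b_a}$. Using \eqref{str} and its conjugate, we get
$$
0=dd\theta=-\textstyle\sum_{a,b}\gamma^a_b\wedge\theta^b\wedge\theta_a+\sum_a(\sigma^a\wedge\theta_a+\sigma_a\wedge\theta^a)\wedge\theta .
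$$
Let $\gamma'$ be the part of $\gamma$ in the span of the $\theta^c$. Separating types shows that $\sum_a\sigma_a\wedge\theta^a=0$, that $\gamma$ has no $\theta$--component, and that $\sum_b\gamma'{}^a_b\wedge\theta^b=0$. Since $\gamma=\gamma^*$, we have $\gamma=\gamma'+\gamma'^*$. So replacing $\beta$ by $\beta-\gamma'$ preserves \eqref{str} and achieves $\beta+\beta^*=0$. Then
$$
\om_0:=\begin{pmatrix}0&\sigma_b&0\\ \theta^a&\beta^a_b&\sigma^a\\ \theta&\theta_b&0\end{pmatrix}
$$
is $\mathfrak u(\V)$--valued and adapted. The components of $K_0e_0$ are $\sum_b\sigma_b\wedge\theta^b$, the difference of the two sides of \eqref{str}, and $d\theta+\sum_b\theta_b\wedge\theta^b$. All of them vanish.
\end{proof}

\subsection{Two corrections}\label{3.3}
It remains to achieve $\tr\om=0$ and $\lambda=0$ without losing the condition $Ke_0=0$. Suppose that $\om$ is adapted, that $\alpha$ is an imaginary one--form, and that $\varphi$ is a $\mathfrak u(\V)$--valued one--form with $\varphi e_0=0$. Then $\om+\alpha\id+\varphi$ is adapted, with the same coframe as $\om$. Its curvature is
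\begin{equation}\label{change}
K'=K+d\alpha\id+d\varphi+\om\wedge\varphi+\varphi\wedge\om+\varphi\wedge\varphi,
\end{equation}
and therefore
\begin{equation}\label{change0}
K'e_0=Ke_0+d\alpha\,e_0+\varphi\wedge\om e_0 .
\end{equation}

\begin{prop*}
If $M$ is integrable, then near each point there is a gauge whose curvature annihilates $e_0$.
\end{prop*}
\begin{proof}
Let $\om_0$ be as in Lemma \ref{3.2}. For a real function $f$, to be chosen below, put
$$
\alpha:=f\theta-\tfrac1{n+2}\tr\om_0,\qquad\text{so that}\quad d\alpha=d(f\theta)-\tfrac1{n+2}\tr K_0 .
$$
By part (1) of Proposition \ref{3.1}, $d\alpha(v^a,v^b)=0$, and by conjugation $d\alpha(u_a,u_b)=0$. Hence we can expand
$$
-d\alpha=\textstyle\sum_{a,b}S^a_b\,\theta_a\wedge\theta^b+\sum_aS^a_\infty\,\theta_a\wedge\theta+\sum_bS^0_b\,\theta\wedge\theta^b .
$$
Let $S$ be the endomorphism of $\V$ with these entries and all other entries zero. Since $d\alpha$ is imaginary, $S^b_a=\ep_a\ep_b\overline{S^a_b}$ and $S^0_a=\ep_a\overline{S^a_\infty}$, which means that $S$ is Hermitian. By construction,
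$$
Se_0=0,\qquad e^\infty S=0,\qquad e^\infty\om_0\wedge S\om_0e_0=-d\alpha,\qquad\tr S=\La(d\alpha).
$$
Now define
$$
\varphi:=\theta S+S\om_0E+E\om_0S .
$$
This form is $\mathfrak u(\V)$--valued and annihilates $e_0$. From $SE=ES=0$ we get $\tr\varphi=\La(d\alpha)\theta$. Since $E\om_0e_0=\theta e_0$, we obtain
$$
\varphi\wedge\om_0e_0=\theta\wedge S\om_0e_0+S\om_0e_0\wedge\theta+(e^\infty\om_0\wedge S\om_0e_0)\,e_0=-d\alpha\,e_0 .
$$
By \eqref{change0}, the curvature $K_1$ of $\om_1:=\om_0+\alpha\id+\varphi$ annihilates $e_0$, for any choice of $f$. Moreover, $\La(d(f\theta))=nf$, so
$$
\tr\om_1=\big((n+2)f+\La(d\alpha)\big)\theta=\big((2n+2)f-\tfrac1{n+2}\tr\La(K_0)\big)\theta .
$$
As $\La(K_0)$ is Hermitian, its trace is real, and we choose $f$ so that $\tr\om_1=0$.

Part (2) of Proposition \ref{3.1} now gives $\La(K_1)=\lambda E$. Put
$$
\om_2:=\om_1-\tfrac\lambda n\theta E .
$$
This is again adapted and trace--free. Since $\theta E\wedge\om_1e_0=\theta\wedge\theta\,e_0=0$, equation \eqref{change0} shows that $K_2e_0=0$. The correction vanishes on $H$, so \eqref{change} gives $K_2=K_1-\frac\lambda n\,d\theta\,E$ on $H$. Thus $\La(K_2)=0$. Applying Proposition \ref{3.1} to $\om_2$ we get $\partial^*K_2=0$, and by \eqref{unique}, $\om_2$ is locally a gauge.
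\end{proof}

\subsection{The main theorem}\label{3.4}
We can now prove \cite[Theorem 2.5]{CG}. We include in the statement the intermediate condition through which the proof passes.

\begin{thm*}
Let $M$ be a non--degenerate partially integrable almost CR manifold of hypersurface type, with a choice of $\mathcal E(1,0)$. Then $\om^\cg$ induces a tractor connection $\nabla^{\tct}$ on $\tct\to\tM$, and $(\tct,\tct^1,\tilde h,\nabla^{\tct})$ is a standard tractor bundle for the natural conformal structure on $\tM$. Moreover, the following conditions are equivalent.

\noindent
(a) The almost CR structure is integrable.

\noindent
(b) The curvature of the CR standard tractor connection annihilates $\ct^1$.

\noindent
(c) The tractor connection $\nabla^{\tct}$ is normal.
\end{thm*}
\begin{proof}
Sections of $\tct$ are $(G\cap\tilde P)$--equivariant functions $s:\cg\to\V$. For such $s$, the form $ds+\om^\cg s$ is horizontal over $\tM$ and equivariant, so it defines a connection $\nabla=\nabla^{\tct}$. Since $\om^\cg$ is $\fg$--valued, $\nabla$ preserves $\tilde h$. A non--vanishing section $X$ of $\tct^1$ corresponds to a function $re_0$ with $r$ real and nonzero, and $\nabla X$ corresponds to $r\om^\cg e_0$ modulo $\R e_0$. Up to the factor $r$, the map $T\tM\to X^\perp/\R X$ induced by $\nabla X$ is therefore the isomorphism \eqref{iso} which defines the conformal structure. This proves the first statement.

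The same formula, applied to $P$--equivariant functions, defines the CR tractor connection. So $\tct=\pi^*\ct$ and $\nabla$ is the pullback connection. In a gauge $\om$, we have $\tilde K=\pi^*K$, and there is a local fibre coordinate $t$ on $\tM$ such that we may take
$$
X=e^{it}e_0,\qquad\nabla X=e^{it}(\om e_0+i\,dt\,e_0).
$$
Condition (b) says that $Ke_0=0$. It does not depend on the gauge, since $P$ preserves $\C e_0$.

\smallskip\noindent
(a)$\Rightarrow$(b). This is Proposition \ref{3.3}.

\smallskip\noindent
(b)$\Rightarrow$(c). A gauge satisfies $\partial^*K=0$, so Proposition \ref{3.1} gives $\lambda=0$ and hence $\rho=0$. The first sum in \eqref{confnorm} vanishes since $\tilde KX=0$. For the second sum, choose the $\xi_j$ so that $e^{-it}\nabla_{\xi_j}X$, modulo $\R e_0$, runs through the first row of the following table.
$$
\begin{array}{c|cccc}
e^{-it}\nabla_{\xi_j}X&e_a&ie_a&ie_\infty&ie_0\\[2pt]
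\pi_*\xi_j&u_a+\bar u_a&i(u_a-\bar u_a)&iw&0\\[2pt]
e^{-it}y^j&\ep_ae_a&i\ep_ae_a&ie_0&ie_\infty
\end{array}
$$
The second row then follows from \eqref{frame}, and the third row gives the dual elements. The third column does not contribute since $Ke_0=0$, and the fourth does not since $\pi_*\xi_j=0$. The first two columns give
$$
\textstyle\sum_j\tilde K(\xi,\xi_j)y^j=2e^{it}\sum_a\ep_aK(\pi_*\xi,\bar u_a)e_a=-2e^{it}\rho(\pi_*\xi)=0 .
$$
Thus \eqref{confnorm} holds.

\smallskip\noindent
(c)$\Rightarrow$(a). Put $\tau(\xi,\eta,\zeta):=\tilde h(\tilde K(\xi,\eta)X,\nabla_\zeta X)$. Apply \eqref{confnorm} to $\nabla_\eta X$ and take the inner product with $\nabla_\zeta X$. Both vectors lie in $X^\perp$, so the second term drops out, and we get $\tau(\xi,\eta,\zeta)=\tau(\xi,\zeta,\eta)$. A tensor which is skew in its first two arguments and symmetric in its last two vanishes. Hence $\tilde K(\xi,\eta)X$ is orthogonal to $X^\perp$, so it lies in $\R X$. This gives $e^\infty Ke_0=0$ and $e^aKe_0=0$. Since $d\om\,e_0=Ke_0-\om\wedge\om e_0$, these equations show that $d\theta$ and the $d\theta^a$ lie in the ideal generated by $\theta,\theta^1,\dots,\theta^n$. The annihilator of these forms is $H^{0,1}$, which is therefore involutive.
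\end{proof}

\subsection*{Remarks}
(1) The three facts on the CR Cartan curvature mentioned in the introduction come out of the proof. In the integrable case we have $Ke_0=0$, which gives two of them. We also have $\La(K)=0$, so the two summands of $\partial^*\kappa$ vanish separately. The argument is the same in all dimensions and signatures, including $n=1$.

\noindent
(2) The metric $g_X$ determines $X$ up to sign, so $\tct^1$ is identified up to sign with the bundle of conformal densities of weight $-1$. The sign can be fixed locally, and globally on the double cover of $\tM$ formed by the real rays in $\ct^1$. The theorem and its proof apply to this cover without change. See \cite{GW} for the distinction between lines and rays in the definition of conformal tractor bundles.

\end{document}
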